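\documentclass[aps,prl,onecolumn,amsmath,amssymb]{revtex4}
\usepackage{amsthm}
\renewcommand{\section}[1]{\par\medskip{\it #1.---}}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\la{\langle}
\def\ra{\rangle}
\def\om{\omega}
\def\ep{\varepsilon}
\def\pa{\partial}
\def\ii{\mathrm{i}}
\def\cC{\mathcal{C}}
\def\cP{\mathcal{P}}
\def\cN{\mathcal{N}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}

\begin{document}
\title{Heat conductance of a disordered chain vanishes to all orders in the anharmonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a pinned chain of $N$ classical oscillators with random masses and quartic anharmonicity of strength $\ep$, whose end particles are coupled to Langevin reservoirs. We prove that, for almost all masses and every $n$, the steady-state linear-response conductance satisfies $G_N\le C_n(e^{-c_nN}+\ep^n)$ for all $N$ and $\ep$. There is no time cutoff, no noise in the bulk, and no restriction on the harmonic coupling or on the strength of the disorder. Consequently the conductivity $NG_N$, measured at any length between $\ln^2(1/\ep)$ and an inverse power of $\ep$, is smaller than every power of $\ep$.
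\end{abstract}

\maketitle

A harmonic chain with random masses and an on-site pinning potential is a thermal insulator. Its normal modes are localized \cite{anderson,MI}, and the current that it carries between two reservoirs decreases exponentially with its length. Anharmonic forces let the modes exchange energy. How much conduction this restores is a classical counterpart of the problem of many-body localization, and it has been studied largely by simulating the nonequilibrium steady state \cite{DL,kumar}. The available theorems concern a different situation: either an isolated chain is followed for a long but finite time, or noise is added throughout the bulk \cite{BH,huveneers,DH,DHP}.

Here we bound the steady-state conductance itself, for the model simulated by Dhar and Lebowitz \cite{DL}. We show that, uniformly in the length, anharmonicity does not destroy the insulating behavior at any finite order.

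The Hamiltonian is
\be
H=\sum_{l=1}^N\Big[\frac{p_l^2}{2m_l}+\frac{k_o}{2}x_l^2+\frac{\lambda}{4}x_l^4\Big]
+\sum_{l=1}^{N+1}\Big[\frac{k}{2}(x_l-x_{l-1})^2+\frac{\nu}{4}(x_l-x_{l-1})^4\Big],
\ee
with $x_0=x_{N+1}=0$, $k,k_o>0$ and $\lambda,\nu\ge0$. We write $V$ for the potential energy. The masses $m_1,m_2,\dots$ are independent and have a common bounded density supported in $[m_-,m_+]\subset(0,\infty)$. The equations of motion are
\be
dx_l=\frac{p_l}{m_l}\,dt,\qquad dp_l=-\pa_{x_l}V\,dt+d\xi_l .
\ee
Here $\xi_l=0$ for $1<l<N$, while $d\xi_l=-\gamma p_l\,dt/m_l+\sqrt{2\gamma T_l}\,dW_l$ for $l=1,N$. The $W_l$ are independent Brownian motions, $\gamma>0$ and $k_B=1$.

The heat received from the left reservoir is the Stratonovich integral $Q(t)=\int_0^t(p_1/m_1)\circ d\xi_1$. The conductance is
\be
G_N=\limsup_{t\to\infty}\frac{\la Q(t)^2\ra}{2T^2t}, \label{GK}
\ee
where $T_1=T_N=T$ and the chain starts from the Gibbs state. This is the Green--Kubo formula for an open system. It expresses the ratio of the steady-state current to $T_1-T_N$ in the limit of a small temperature difference \cite{RBT,KDN}, and we take it as the definition of $G_N$. Replacing $Q$ by the integrated current through a bond, or by its average over the bonds, changes only boundary terms in time. Rescaling $(x,p)$ by $T^{1/2}$ shows that $G_N$ depends on $\lambda,\nu,T$ only through $\lambda T$ and $\nu T$.

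The simulations of Ref.~\cite{DL} found a current proportional to $1/N$ at all the anharmonicities examined, and an effective conductivity of order $(\lambda T)^a$ with $a<1$. They left the limit $\lambda T\to0$ open. Other power laws were proposed in Ref.~\cite{FIL}. On the other hand, simulations of spin chains \cite{OPH} and Basko's theory of weak chaos \cite{basko} point to a decrease faster than any power. Later steady-state simulations of the present model support this \cite{kumar}.

Such a decrease was proved for a time-truncated or noise-regularized conductivity of weakly coupled oscillators by Huveneers \cite{huveneers} and by De Roeck and Huveneers \cite{DH}. The closest result to ours is that of De Roeck, Huveneers and Pro\'sniak \cite{DHP}, who allow any harmonic coupling. For an isolated chain with random pinning and $\nu=0$, they bound the mean square of the integrated current through a bond by $C_n[1+(\lambda^nt)^2]$. They also bound the Green--Kubo integral truncated at times $\lambda^{-n}$, and they treat nonequilibrium initial states under an assumption of moment bounds at all times. An estimate growing like $t^2$ gives no information on (\ref{GK}), which is the coefficient of $t$ as $t\to\infty$. A bound on the stationary current has been obtained for strongly disordered quantum spin chains \cite{DGHP}, where the interactions are bounded operators. We know of no earlier bound for the present model that tends to zero with the anharmonicity uniformly in large $N$.

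\begin{theorem}
For almost every sequence of masses and every $n\ge1$ there is $C_n<\infty$ such that
\be
G_N\le C_n\big[e^{-c_nN}+(\lambda T+\nu T)^n\big] \label{main}
\ee
for all $N\ge2$, $\lambda,\nu\ge0$ and $T>0$. The constant $c_n>0$ does not depend on the realization of the masses.
\end{theorem}

As in Refs.~\cite{huveneers,DHP}, perturbation theory provides an almost conserved energy $U$ for the left part of the chain. Smallness of $\dot U$ does not suffice here, since its correlations could decay arbitrarily slowly. It does suffice that $\dot U$ be a small divergence in the variable $p_1$, up to a small total time derivative. The equations of motion convert a divergence at site $l$ into one at site $1$, at a cost exponential in $l$. This cost can exceed the decay of the tails of $U$. We therefore build $U$ entirely from time averages of the first $O(\ln(1/\ep))$ displacements, where $\ep$ is the size of the anharmonicity, so that its tails never have to be converted.

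\section{A variational bound}
From now on $T=1$. We write $\|f\|_q$ for the $L^q$ norm in the Gibbs state, and $\|f\|=\|f\|_2$. Let
\[
\{f,g\}=\sum_l(\pa_{x_l}f\,\pa_{p_l}g-\pa_{p_l}f\,\pa_{x_l}g),\qquad Af=\{f,H\},\qquad
\pa_{p_l}^*f=\frac{p_l}{m_l}f-\pa_{p_l}f .
\]
For the stationary process $X_t$ of the chain with reservoirs, define the seminorm
\[
\|g\|_*=\limsup_{t\to\infty}t^{-1/2}\Big\la\Big|\int_0^tg(X_s)\,ds\Big|^2\Big\ra^{1/2}.
\]

\begin{lemma}\label{var}
Let $f,w,U$ be smooth and square integrable, together with their derivatives in $p_1$ and $p_N$. Then
\begin{gather}
\|\pa_{p_1}^*f\|_*\le\sqrt{2/\gamma}\,\|f\|,\qquad
\|Aw\|_*\le\sqrt{2\gamma}\,\big(\|\pa_{p_1}w\|+\|\pa_{p_N}w\|\big), \label{star}\\
\sqrt{2G_N}\le\|AU\|_*+\sqrt{2\gamma}\,\big(\|\pa_{p_1}U-p_1/m_1\|+\|\pa_{p_N}U\|\big). \label{trial}
\end{gather}
In particular $G_N\le\gamma/m_1$.
\end{lemma}

\begin{proof}
We use the forward-backward martingale decomposition \cite{LZ}. For $l=1,N$,
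\[
\int_0^tf\circ d\xi_l=Y-\gamma\int_0^t\pa_{p_l}^*f\,ds,
\]
where $Y$ is an It\^o integral with $\la|Y|^2\ra=2\gamma t\|f\|^2$. Reversing time and all momenta preserves the law of the process. It also preserves each increment of $\xi_l=p_l+\int\pa_{x_l}V\,ds$, and it changes the sign of $\pa_{p_l}^*$. Hence the same Stratonovich integral equals $\hat Y+\gamma\int_0^t\pa_{p_l}^*f\,ds$, with $\la|\hat Y|^2\ra=2\gamma t\|f\|^2$.

Subtracting the two expressions gives the first bound in (\ref{star}). Adding them shows that $\int_0^tf\circ d\xi_l$ has $L^2$ norm at most $\sqrt{2\gamma t}\,\|f\|$. The remaining bounds follow from $dw=Aw\,dt+\sum_{l=1,N}\pa_{p_l}w\circ d\xi_l$, applied to $w$ and to $U$. The last claim is the case $U=0$.
\end{proof}

\section{Modes of the harmonic chain}
Consider the harmonic chain on the sites $1,\dots,d$ with fixed ends. Let $M$ be its mass matrix and $\Phi$ its force matrix. The modes satisfy $\Phi\psi_j=\om_j^2M\psi_j$ and $\sum_lm_l\psi_j(l)^2=1$. The eigenvalues $E_j=\om_j^2$ are simple, and we label them in increasing order. Because $k_o>0$, they lie in the interior of a fixed compact interval $\mathcal I\subset(0,\infty)$. For $\sigma\in\mathbb Z^d$ put $|\sigma|=\sum_j|\sigma_j|$.

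\begin{lemma}\label{modes}
There is $c>0$ with the following property. For each integer $R\ge1$ there is $C$ such that, almost surely, for all sufficiently large $d$:

(a) every mode has a center $l_j$ with $|\psi_j(l)|\le d^Ce^{-c|l-l_j|}$ for all $l$;

(b) $|\sigma\cdot\om|\ge d^{-C}$ whenever $0<|\sigma|\le2R$.
\end{lemma}

Part (a) is a standard form of localization, whose short proof we include. A bound of type (b) for random pinning is proved in Ref.~\cite{DHP}. For random masses we use a different argument. Like that of Klopp for two eigenvalues \cite{klopp}, it is based on the gradients of the eigenvalues.

\begin{proof}
Each exceptional event below has a probability summable in $d$, so the Borel--Cantelli lemma applies. The letter $c'$ denotes positive constants.

For fixed $E\in\mathcal I$, the matrix $\Phi-EM$ is an Anderson Hamiltonian with a bounded single-site density. The estimates of Wegner and Minami \cite{wegner,minami} state that it has at least one, respectively two, eigenvalues in $[-\eta,\eta]$ with probability at most $Cd\eta$, respectively $C(d\eta)^2$. If two of the $E_j$ lie within $\eta$ of $E$, then by the min-max principle $\Phi-EM$ has two eigenvalues within $C\eta$ of zero. Take $\eta=d^{-4}$ and let $E$ run over a grid of spacing $\eta$. Outside an event of probability $Cd^{-2}$, all gaps between the $E_j$ exceed $\eta$.

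(a) Solutions at energy $E$ obey
\be
y(l+1)=k^{-1}(k_o+2k-Em_l)\,y(l)-y(l-1). \label{rec}
\ee
Let $\mathcal T_L$ be a product of $L$ of the corresponding transfer matrices. By Furstenberg's theorem, $L^{-1}\mathbb E\ln|\mathcal T_Lv|$ converges to a positive limit, uniformly in the unit vector $v$ \cite{BL}. By continuity, $\mathcal I$ is covered by finitely many intervals on each of which $\mathbb E\ln|\mathcal T_{L_0}v|\ge1$ for some $L_0$ and all $v$. Azuma's inequality for blocks of length $L_0$ then gives $\mathbb P(|\mathcal T_Lv|\le e^{cL})\le Ce^{-cL}$, uniformly in $E\in\mathcal I$ and $v$.

Let $\Gamma=(\Phi-EM)^{-1}$ and $l'=l+L>l$. To the right of $l$, the $l$th column of $\Gamma$ is a multiple of the solution vanishing at $d+1$. The direction of that solution at $(l',l'+1)$ is independent of $m_{l+1},\dots,m_{l'}$. Hence $|\Gamma_{l'l}|\le e^{-cL}\|\Gamma\|$ with probability at least $1-Ce^{-cL}$. Wegner's estimate now gives $\mathbb P(|\Gamma_{l'l}|\ge1)\le Cde^{-cL}$. By Fubini's theorem and Markov's inequality, outside an event of probability $Cd^{-2}$,
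\[
\mathrm{Leb}\{E\in\mathcal I:|\Gamma_{l'l}|\ge1\}\le d^5e^{-c|l-l'|}\quad\text{for all }l\ne l'.
\]

On the other hand $\Gamma_{l'l}=\sum_j\psi_j(l)\psi_j(l')/(E_j-E)$. Within $\eta/2$ of $E_j$ the other terms contribute at most $C/\eta$. So $|\Gamma_{l'l}|\ge1$ whenever $|E-E_j|\le c'\eta|\psi_j(l)\psi_j(l')|$. Therefore $|\psi_j(l)\psi_j(l')|\le Cd^9e^{-c|l-l'|}$. Choose $l_j$ to maximize $|\psi_j|$. Then $|\psi_j(l_j)|\ge c'd^{-1/2}$, and (a) follows.

(b) We first show that squares of solutions at distinct energies cannot nearly cancel over a long enough window. Fix $q\le2R$, $q$ signs, and a window of $16q^2$ consecutive blocks of $q+1$ sites, starting at $l_0$. Call $y_1,\dots,y_q$ admissible if they solve (\ref{rec}) at energies $\tilde E_1,\dots,\tilde E_q\in\mathcal I$ separated by at least $\eta$, and $\max_j|(y_j(l_0-1),y_j(l_0))|=1$. Put $\theta=\eta^{2q}$. We claim that, outside an event of probability $C\eta$,
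\be
\max_{l\ \text{in the window}}\Big|\sum_j\pm y_j(l)^2\Big|>\theta\quad\text{for all admissible }y_1,\dots,y_q. \label{squares}
\ee

Fix first the energies and the initial data. Consider one block and condition on the masses before it. The transfer matrices and their inverses are bounded, so at the first or second site $l$ of the block $\max_j|y_j(l)|\ge c'$. Condition on all masses before this $l$. For $0\le i<q$, the sum $\sum_j\pm y_j(l+i)^2$ is a polynomial of degree at most two in each of $m_l,\dots,m_{l+i-1}$. Its coefficient of $m_l^2\cdots m_{l+i-1}^2$ is
\[
\sum_j\pm(\tilde E_j/k)^{2i}\,y_j(l)^2 .
\]
Inverting the Vandermonde matrix shows that, for some $i$, this coefficient has modulus at least $c'\eta^{q-1}\ge c'\theta^{1/2}$.

A monic quadratic in one mass has modulus below $s$ with probability at most $Cs^{1/2}$. Applying this to the $i$ masses in turn, we find that the sum has modulus at most $2\theta$ with probability at most $C\theta^{1/(4q)}$. (For $i=0$ this probability is zero when $d$ is large.) The probability that this happens in every block is at most $C\theta^{4q}$. The sums are uniformly Lipschitz in the $3q$ energies and initial data, and the admissible parameters contain a $c'\theta$-net of $C\theta^{-3q}$ points. A union bound over the net proves (\ref{squares}). We may therefore assume (\ref{squares}) for all $q$, all signs and all windows in $[1,d]$, read in either direction.

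First-order perturbation theory gives
\[
\pa_{m_l}(\sigma\cdot\om)=-\tfrac12\sum_j\sigma_j\om_j\psi_j(l)^2 .
\]
Apply (\ref{squares}) to the solutions $(|\sigma_j|\om_j)^{1/2}\psi_j$ with $\sigma_j\ne0$, after normalizing them. Use a window that starts at the center of one of these modes and runs away from the nearer end of the chain. We find a site $l$ with $|\pa_{m_l}(\sigma\cdot\om)|\ge d^{-16R-2}$.

Finally, fix $\sigma$, $l$ and all masses except $m_l$, and put $f(m_l)=\sigma\cdot\om$. The $2d\times2d$ matrix of the harmonic equations of motion has eigenvalues $\pm\ii\om_j$ and is affine in $1/m_l$. Thus $\ii f$ is an eigenvalue of the Kronecker sum of $|\sigma|$ copies of this matrix. The characteristic polynomial of the Kronecker sum has degree at most $(2d)^{2R}$ in $1/m_l$. Hence $f$ takes all but finitely many values at most $(2d)^{2R}$ times, and $\int_{|f|\le\delta}|f'|\,dm_l\le2\delta(2d)^{2R}$. It follows that
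\[
\mathbb P\big(|f|\le\delta,\ |f'|\ge d^{-16R-2}\big)\le C\delta\,d^{18R+2}.
\]
Sum this over $l$ and over the at most $(2d+1)^{2R}$ vectors $\sigma$, and take $\delta=d^{-C}$ with $C$ large.
\end{proof}

\section{Scales and filters}
Fix $n$ and a sequence of masses for which Lemma~\ref{modes} holds for all $R$. Let $\ep$ be small, suppose that $0\le\lambda,\nu\le\ep$, and put
\be
\Lambda=\ln(1/\ep),\qquad K=\max\{1,(n+1)/c\},\qquad r=\lceil K\Lambda\rceil,\qquad d=2r+\lceil R\Lambda/c\rceil . \label{scales}
\ee
The integer $R$ will be chosen at the end, independently of $\ep$. We assume $N>d$. All estimates are uniform in $N,\lambda,\nu$ and in the indices labeling the functions. A quantity is \emph{bounded} if it has a bound independent of $\ep$. It is \emph{moderate} if it is at most $\Lambda^C$ for small $\ep$, where $C$ may depend on $n$ and $R$.

The Gibbs density is a Gaussian times an even log-concave function. The Brascamp--Lieb inequality \cite{BrL} therefore gives $\|x_l\|_q,\|p_l\|_q\le C\sqrt q$. Let $|f|_{s,q}$ be the sum of the $L^q$ norms of all partial derivatives of $f$ of order at most $s$.

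We call $f$ \emph{tame} if $|f|_{s,q}$ is moderate for each fixed $s$ and $q<\infty$. We call it \emph{small} if $\ep^{-R}f$ is tame, and write $f\simeq g$ if $f-g$ is small. By H\"older's inequality, products and brackets of tame functions are tame, and they are small if one factor is small. The operator $A$ preserves both classes.

Let $f^t$ denote $f$ evolved for time $t$ under the Hamiltonian flow of all $N$ particles, without reservoirs.

\begin{lemma}\label{flow}
Let $\tau\ge1$ be moderate. If $f$ is tame, or small, then so is $f^t$, uniformly in $|t|\le\tau$.
\end{lemma}

\begin{proof}
The flow preserves the Gibbs state. By the chain rule it suffices to show that, for each coordinate, the sum of the $L^q$ norms of its derivatives of any given order at time $t$ is moderate. For a matrix of functions, use the largest row sum of the $L^q$ norms of the entries.

The linearized equation is $\dot y=(M_0+\ep M_1(t))y$. Here $M_0$ is the harmonic generator, and $M_1(t)$ is a band matrix quadratic in $x(t)$, of norm at most $Cq$. The entries of $e^{tM_0}$ are bounded, by conservation of the harmonic energy. By the power series they decay exponentially beyond a distance $C\tau$ from the diagonal. So $e^{tM_0}$ has norm at most $C\tau$. By H\"older's inequality, the $i$th term of the Dyson series for the propagator has norm at most
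\[
\frac{\tau^i}{i!}(C\tau)^{i+1}(C\ep qi)^i\le C\tau\,(C'\ep q\tau^2)^i .
\]
The series is therefore at most $C\tau$ for small $\ep$.

Higher derivatives solve the same equation with zero initial data and a source. Each component of the source is a bounded sum of products of two or three lower derivatives of neighboring coordinates, with coefficients at most linear in $x(t)$. Induction on the order, with H\"older's inequality, completes the proof.
\end{proof}

Let $\delta=d^{-C}$ be the bound in Lemma~\ref{modes}(b), and put $\tau_0=6/\delta$ and $\mu=4r+\lceil R\Lambda\rceil$. Let $\varphi$ be the $\mu$-fold convolution of the uniform probability density on $[-\tau_0,\tau_0]$. It is supported in $[-\tau,\tau]$, where $\tau=\mu\tau_0$ is moderate. It satisfies
\be
\int|\varphi^{(i)}|\,dt\le1\quad(i<\mu),\qquad
\Big|\int t^i\varphi(t)e^{-\ii\om t}dt\Big|\le i!\,\tau_0^i\,\ep^R\quad(|\om|\ge\delta). \label{filter}
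\ee
The first bound follows by differentiating $i$ different factors of the convolution. For the second, the Fourier transform is $(\sin\tau_0\om/\tau_0\om)^\mu$. On the circle of radius $1/\tau_0$ around $\om$ its modulus is at most $(\cosh(1)/5)^\mu\le e^{-\mu}$, and Cauchy's estimate applies.

A \emph{basic function} is a function of the form
\be
f=\int\chi(t)\,x_l^t\,dt,\qquad l\le2r,\qquad \chi=\frac{d^i}{dt^i}\big[\varphi(t)e^{\pm\ii\om_jt}\big], \label{basic}
\ee
with $i$ bounded. Let $\cC$ consist of the functions obtained from basic functions and the constant $1$ in a bounded number of steps. A step is a product, a Poisson bracket, or a linear combination with a moderate number of terms and moderate coefficients. Elements of $\cC$ are tame. The class is closed under complex conjugation. It is also closed under $A$, which replaces $\chi$ by $-\chi'$ and obeys the Leibniz rule for both products and brackets.

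\section{Moving an error to the reservoir}
Define
\be
D_fu=u\,Af-\{f,u\}.
\ee
Up to a sign, this is the divergence with respect to the Gibbs state of $u$ times the Hamiltonian vector field of $f$. It is a weighted form of the boundary operator of Poisson homology \cite{brylinski}. We have $D_f1=Af$ and $D_{x_l}u=\pa_{p_l}^*u$. The Leibniz and Jacobi identities give
\begin{align}
D_{fg}u&=D_f(gu)+D_g(fu), \label{prod}\\
D_{\{f,g\}}u&=D_gD_fu-D_fD_gu, \label{brack}\\
D_{Af}u&=AD_fu-D_fAu. \label{time}
\end{align}
Equation (\ref{prod}) implies the chain rule $D_{P(f_1,f_2,\dots)}u=\sum_iD_{f_i}(u\,\pa_iP)$ for any polynomial $P$.

\begin{lemma}\label{move}
There is $K'$, depending on $K$ but not on $R$, with the following property. Write $g\sim0$ if $\ep^{K'-R}\|g\|_*$ is moderate. If $f\in\cC$ and $u$ is small, then $D_fu\sim0$ and $D_uf\sim0$.
\end{lemma}

The proof is a quantitative form of the commutator argument by which noise at the end of a chain reaches its interior \cite{EPR}.

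\begin{proof}
By (\ref{star}), $Aw\sim0$ for small $w$. Since $D_uf=A(fu)-D_fu$, it suffices to treat $D_fu$. By linearity, (\ref{prod}) and (\ref{brack}), this is a sum of a moderate number of terms of the same form with $f$ basic and $u$ small. So let $f$ be as in (\ref{basic}).

The flow is canonical, so $D_{x_l^t}u=(D_{x_l}u^{-t})^t$. Also $g^t-g=A\int_0^tg^s\,ds$ for any $g$. By Lemma~\ref{flow},
\[
D_fu\sim D_{x_l}\tilde u,\qquad \tilde u=\int\chi(t)\,u^{-t}\,dt .
\]
Time derivatives of $\tilde u$ can be placed on $\chi$. Hence (\ref{filter}) shows that $\ep^{-R}C^{-i}|A^i\tilde u|_{2,8}$ is moderate, uniformly in $i\le4r$. Here and in the rest of this proof $C$ does not depend on $R$.

If $l=1$, we conclude by (\ref{star}). Otherwise, let $V_{ii'}$ be the Hessian of $V$. For functions $y_1,\dots,y_{l-1}$, with all other $y_i$ equal to zero, put $\cL_i=m_iA^2y_i+\sum_{i'}V_{ii'}y_{i'}$. Insert the equation of motion $m_iA^2x_i+\pa_{x_i}V=0$ as the subscript of $D$, apply the result to $y_i$, and sum over $i$. The chain rule and (\ref{time}) give
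\be
\sum_{i\le l}D_{x_i}\cL_i=Aw,\qquad w=\sum_im_i\big(D_{x_i}Ay_i-D_{Ax_i}y_i\big). \label{side}
\ee
We have $V_{i,i-1}=-k/\rho_i$, where $\rho_i=k/[k+3\nu(x_i-x_{i-1})^2]\in(0,1]$. We can therefore solve the equations $\cL_l=\tilde u$ and $\cL_{l-1}=\dots=\cL_2=0$ successively for $y_{l-1},\dots,y_1$. Then (\ref{side}) becomes the exact identity
\[
D_{x_l}\tilde u=Aw-\pa_{p_1}^*\cL_1 .
\]
By (\ref{star}), it remains to bound $|y_i|_{2,4}$, $|Ay_i|_{2,4}$ and $\|\cL_1\|$.

Each of these functions is a sum of at most $C^r$ expressions obtained from $\tilde u$ by at most $10r$ operations. An operation applies $A$, or multiplies by an entry of the Hessian or by a $\rho_i$, up to a bounded constant. At most $4r$ of the operations are applications of $A$. Expand the result into terms
\[
\text{coefficient}\times\ep^\ell\times(\text{monomial in }x,p\text{ of degree}\le2\ell)\times(\text{at most }20r\text{ factors }\rho_i)\times A^{i'}\tilde u .
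\]
This form is preserved because $A\rho_i=-(6\nu/k)\rho_i^2(x_i-x_{i-1})A(x_i-x_{i-1})$.

Consider the sum of the moduli of the coefficients. The part of an operation that keeps $\ell$ fixed multiplies it by at most $C(1+\ell)$. The part that raises $\ell$ by one multiplies it by at most $Cr$. Thus $\ell\le10r$, and the sum at order $\ell$ is at most $C^r(1+\ell)^{10r}r^\ell$. The $\rho_i$ have bounded first and second derivatives, so the monomial times the $\rho$'s has $|\cdot|_{2,8}$ norm at most $Cr^2(Cr)^\ell$. The required norms are therefore at most a moderate factor times
\[
\ep^R\,C^r\sum_\ell(1+\ell)^{10r}(C\ep r^2)^\ell .
\]
For small $\ep$ we have $C\ep r^2\le\ep^{1/2}$. The inequality $1+\ell\le se^{\ell/s}$ with $s=40r/\Lambda\ge1$ gives $(1+\ell)^{10r}\le s^{10r}\ep^{-\ell/4}$. The last display is thus at most $2\ep^RC^r(40r/\Lambda)^{10r}$. Since $r\le2K\Lambda$, this is at most $\ep^{R-K'}$, with $K'$ independent of $R$.
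\end{proof}

\section{Filtered modes}
Let $H_d$ be the Hamiltonian of the first $d$ particles, with $x_{d+1}$ set to zero. The amplitudes
\[
a_j=(2\om_j)^{-1/2}\sum_{l\le d}\psi_j(l)\,(\om_jm_lx_l+\ii p_l)
\]
satisfy $\{a_j,\bar a_{j'}\}=-\ii\delta_{jj'}$ and $\{a_j,a_{j'}\}=0$. We have $H_d=\sum_j\om_j|a_j|^2+\ep W$ with $W$ quartic. From now on all polynomials have bounded degree and moderate coefficients, and $O(\ep)$ denotes $\ep$ times such a polynomial. Polynomials in $a,\bar a$ are tame.

Call such a polynomial \emph{local} if the coefficient of each monomial is at most $\Lambda^Ce^{-c\,\mathrm{diam}\,Y}$, where $Y$ is the set of centers of the modes in the monomial. Call it \emph{anchored at $l$} if this holds with $Y\cup\{l\}$ in place of $Y$. By Lemma~\ref{modes}(a), $W$ is local, $x_l$ is anchored at $l$, and $a_j$ is anchored at $l_j$. Two monomials have a nonzero bracket only if they share a mode. Hence taking the bracket with a local polynomial preserves both properties. If $f$ is anchored at $l$, the coefficients of $\pa_{p_{l'}}f$ are at most $\Lambda^Ce^{-c|l-l'|}$.

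We now put $H_d$ in Birkhoff normal form, treating $\ep$ as a formal parameter and working modulo $\ep^R$. At order $\ep^i$, $1\le i<R$, the Hamiltonian is local and has degree at most $2i+2$. Every monomial that is not a function of the $|a_j|^2$ is removed by a Lie transform. The generator is obtained by dividing these monomials by their frequencies $\sigma\cdot\om$, where $0<|\sigma|\le2R$. It is local, by Lemma~\ref{modes}(b). We obtain polynomials $b_j=a_j+O(\ep)$, anchored at $l_j$, such that
\be
\{b_j,\bar b_{j'}\}\simeq-\ii\delta_{jj'},\qquad\{b_j,b_{j'}\}\simeq0,\qquad H_d\simeq h(I),\qquad I_j=|b_j|^2 . \label{nf}
\ee
Here $h=\sum_j\om_jI_j+O(\ep)$ is a real polynomial of degree at most $R$. Write $\pa_j=\pa/\pa I_j$ and $\Omega_j=\pa_jh$. Let $S$ be the set of modes with $l_j\le r$, and let $I'$ denote the actions of the remaining modes.

\begin{lemma}\label{dress}
(a) $Af\simeq\{f,h(I)\}$ for every $f\in\cC$.

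(b) For each $j\in S$ there is $B_j\in\cC$ with $B_j\simeq b_j\,g_j(I)$, where $g_j=1+O(\ep)$ is a polynomial.
\end{lemma}

\begin{proof}
Let $\mathcal X_l(t)$ solve $\pa_t\mathcal X=\{\mathcal X,H_d\}$, $\mathcal X(0)=x_l$, modulo $\ep^R$. It is obtained by iterating Duhamel's formula around the harmonic evolution, which multiplies each monomial by a phase. So $\mathcal X_l(t)$ is anchored at $l$, uniformly in $|t|\le\tau$. For $l\le2r$, the choice of $d$ in (\ref{scales}) makes $\pa_{p_d}\mathcal X_l(t)$ small.

On functions of the first $d$ particles, $A-\{\cdot,H_d\}$ is a tame function times $\pa_{p_d}$. Hence $A\mathcal X_l\simeq\{\mathcal X_l,H_d\}\simeq\pa_t\mathcal X_l$. By Lemma~\ref{flow},
\[
x_l^t-\mathcal X_l(t)=\int_0^t\big[(A-\pa_s)\mathcal X_l(s)\big]^{t-s}ds\simeq0 .
\]
This proves (a) for basic functions. It extends to $\cC$ because both sides obey the Leibniz rules.

For (b), let $a_j'$ be $a_j$ with the sum restricted to $l\le2r$, and set
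\[
B_j=\int\varphi(t)\,e^{\ii\om_jt}\,(a_j')^t\,dt .
\]
This belongs to $\cC$, since $p_l^t=m_l\,dx_l^t/dt$. By Lemma~\ref{modes}(a), $a_j'=a_j+O(\ep)$. Inverting the normal form transformation gives $a_j'\simeq\sum_{|\sigma|<2R}P_\sigma(I)\,b^\sigma$. Here $b^\sigma$ contains $b_i^{\sigma_i}$ or $\bar b_i^{|\sigma_i|}$ according to the sign of $\sigma_i$. For the unit vector $e_j$ we have $P_{e_j}=1+O(\ep)$.

By the first part of the proof, the true evolution of $a_j'$ agrees with its formal evolution up to a small function. Thus
\[
(a_j')^t\simeq\sum_\sigma P_\sigma(I)\,b^\sigma e^{-\ii t\sigma\cdot\om}\sum_{i<R}\frac{[-\ii t\sigma\cdot(\Omega-\om)]^i}{i!}.
\]
If $\sigma\ne e_j$, then $|(\sigma-e_j)\cdot\om|\ge\delta$, and by (\ref{filter}) the contribution to $B_j$ is small. The term $\sigma=e_j$ gives $b_jg_j(I)$.
\end{proof}

\section{The trial function}
Let $\cP$ be the set of polynomials $P(I)$ that agree with an element of $\cC$ up to a small function. We first show that the coefficients of $h$, regarded as a polynomial in the actions of $S$, belong to $\cP$. Fix $j\in S$, and let $B\in\cC$ satisfy $B\simeq b_jg(I)$. By (\ref{nf}) and Lemma~\ref{dress}(a),
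\be
\ii\{B,P(I)\}\simeq B\,\pa_jP,\qquad \ii\{B,\bar B\}\simeq\pa_j(I_j|g|^2),\qquad AB\simeq-\ii\Omega_jB . \label{rules}
\ee

We can arrange that $|B_j|^2\simeq I_j$. Suppose that $|g|^2=1+\ep^iP$ with $1\le i<R$, and write $\cN_j=I_j\pa_j$. The second relation in (\ref{rules}) shows that $\ep^i(1+\cN_j)P\in\cP$. The first, multiplied by $\bar B$, shows that the operator $|g|^2\cN_j$ preserves $\cP$. Choose a polynomial $\Pi$ with $\Pi(y)=1/(1+y)$ for $y=0,1,\dots,\deg P$. Then
\[
\Pi(|g|^2\cN_j)\,\ep^i(1+\cN_j)P=\ep^i\big(P+O(\ep)\big)
\]
is real and belongs to $\cP$. Let $v\in\cC$ represent it. Replacing $B$ by $B(1-v/2)$ raises $i$ by one. Starting from Lemma~\ref{dress}(b), we reach $i=R$ in a bounded number of steps. From now on $B_j$ denotes the resulting function, and $J_j=|B_j|^2\simeq I_j$. Then $\{B_j,\bar B_j\}\simeq-\ii$.

For $j\in S$, the class $\cP$ is now preserved by $\cN_j$. It is also preserved by $\Delta_j=\pa_jI_j\pa_j$, because $\Delta_jP\simeq-\{\{B_j,P\},\bar B_j\}$. With $\cN=\sum_{j\in S}\cN_j$, the last relation in (\ref{rules}) gives $\cN h\simeq\ii\sum_{j\in S}\bar B_jAB_j$, so $\cN h\in\cP$. Write
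\be
h=h_0(I')+\cH\big(I,\zeta(I')\big),\qquad
\cH(I,\zeta)=\sum_{j\in S}\om_jI_j+\sum_\alpha\zeta_\alpha I^\alpha . \label{split}
\ee
Here $\alpha$ runs over the multi-indices supported in $S$ with $0<|\alpha|\le R$, and $\zeta_\alpha(I')=O(\ep)$. Choose a polynomial $\Pi_0$ that equals $1$ at $0$ and vanishes at $1,\dots,R$. Then
\[
\frac{\Pi_0(\cN)\,\Delta^\alpha\,\cN h}{|\alpha|\,(\alpha!)^2}
\]
is the coefficient of $I^\alpha$ in $h$. Hence there are $Z_\alpha\in\cC$ with $Z_\alpha\simeq\zeta_\alpha(I')$. These functions carry the entire dependence of the frequencies in $S$ on the other modes.

For the moment regard the $I_j$, $j\in S$, and the $\zeta_\alpha$ as independent variables. Let $F(\zeta)$ be the free energy of the modes in $S$, that is, the Taylor polynomial of degree $R$ of the formal power series
\[
-\ln\frac{\int e^{-\cH(I,\zeta)}dI}{\int e^{-\cH(I,0)}dI},
\]
with integrals over $\mathbb R_+^S$. Its coefficients are cumulants of monomials in independent exponential variables, and are bounded. Our trial function is
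\be
U=\cH(J,Z)-F(Z). \label{U}
\ee

\begin{lemma}\label{AU}
$AU\sim0$.
\end{lemma}

\begin{proof}
By the chain rule,
\be
AU=\sum_{j\in S}D_{J_j}\tilde\Omega_j+\sum_\alpha D_{Z_\alpha}\big(J^\alpha-\pa_\alpha F(Z)\big), \label{two}
\ee
where $\pa_\alpha=\pa/\pa\zeta_\alpha$ and $\tilde\Omega_j=(\pa_j\cH)(J,Z)\simeq\Omega_j$. The number of terms is moderate, and we treat each one separately.

For the first sum, apply (\ref{brack}) with $f=B_j$, $g=\bar B_j$ and $u=1$. Then use (\ref{rules}), Lemma~\ref{move} and (\ref{prod}):
\[
A\{B_j,\bar B_j\}=D_{\bar B_j}AB_j-D_{B_j}A\bar B_j
\sim-\ii\big[D_{\bar B_j}(\tilde\Omega_jB_j)+D_{B_j}(\tilde\Omega_j\bar B_j)\big]=-\ii D_{J_j}\tilde\Omega_j .
\]
Since $\{B_j,\bar B_j\}+\ii$ is small, the left side is $\sim0$.

For the second sum, define $\nabla_jP=(\pa_j\cH-\pa_j)(I_jP)$ on polynomials in $I$ and $\zeta$. We claim that there are polynomials $P_{\alpha j}$ such that
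\be
I^\alpha-\pa_\alpha F(\zeta)=\sum_{j\in S}\nabla_jP_{\alpha j}+(\text{terms of degree}\ge R\text{ in }\zeta). \label{poisson}
\ee
At $\zeta=0$, the identity $(\om_j-\pa_j)I_j^a=\om_jI_j^a-aI_j^{a-1}$, $a\ge1$, reduces every polynomial to a constant modulo the ranges of the $\nabla_j$. Restoring $\zeta$ produces an error of higher degree in $\zeta$, to which we apply the same reduction. After $R$ steps, $I^\alpha$ is reduced to a function of $\zeta$ alone, up to terms of degree at least $R$. Now $\nabla_jP$ has zero integral against the formal weight $e^{-\cH}dI$, by integration by parts. This function of $\zeta$ is therefore the average of $I^\alpha$, which is $\pa_\alpha F$ to the required order. This proves (\ref{poisson}).

On substituting $(J,Z)$, the remainder in (\ref{poisson}) becomes small. By Lemma~\ref{move}, it is enough to show that $D_{Z_\alpha}[(\nabla_jP)(J,Z)]\sim0$ for every polynomial $P$. Put $v=\bar B_jP(J,Z)\in\cC$. The $\zeta_\alpha(I')$ do not depend on $I_j$, so (\ref{rules}) gives
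\[
D_{B_j}v=v\,AB_j-\{B_j,v\}\simeq-\ii\,(\nabla_jP)(J,Z).
\]
By (\ref{brack}),
\[
D_{Z_\alpha}D_{B_j}v=D_{B_j}D_{Z_\alpha}v-D_{\{Z_\alpha,B_j\}}v .
\]
Up to small functions, $Z_\alpha$ has zero bracket with all actions and with $B_j$ and $\bar B_j$. By Lemma~\ref{dress}(a), $AZ_\alpha\simeq0$ as well. Hence $D_{Z_\alpha}v$ and $\{Z_\alpha,B_j\}$ are both small. The two terms on the right are $\sim0$, by the two assertions of Lemma~\ref{move}.
\end{proof}

\section{Proof of the theorem}
By (\ref{nf}), (\ref{split}) and (\ref{U}),
\[
U\simeq H_d-P(I'),\qquad P=h_0+F(\zeta(I')).
\]
The right side does not depend on $p_N$, so $\pa_{p_N}U$ is small. Also $\pa_{p_1}H_d=p_1/m_1$. Each action in $I'$ belongs to a mode with $l_j>r$. Since $b_j$ is anchored at $l_j$, we get $\|\pa_{p_1}P(I')\|\le\Lambda^Ce^{-cr}$. Inserting these bounds and Lemma~\ref{AU} into (\ref{trial}) gives
\[
\sqrt{G_N}\le\Lambda^C\big(\ep^{cK}+\ep^{R-K'}\big).
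\]
We have $cK\ge n+1$. Because $K'$ does not depend on $R$, we may choose $R\ge K'+n+1$. There are then a deterministic $K_n$ and an $\ep_0>0$, depending on the masses, such that
\be
G_N\le\ep^n\qquad\text{whenever}\qquad \lambda,\nu\le\ep\le\ep_0,\quad N\ge K_n\ln(1/\ep). \label{final}
\ee

For arbitrary $N,\lambda,\nu$, take $\ep=\max\{\lambda,\nu,e^{-N/K_n}\}$. If $\ep\le\ep_0$, then (\ref{final}) applies. Otherwise Lemma~\ref{var} gives $G_N\le(\gamma/m_-)(\ep/\ep_0)^n$. In both cases (\ref{main}) holds with $c_n=n/K_n$, and the scaling relation restores $T$. \qed

\section{Discussion}
Put $\ep=(\lambda+\nu)T$. The theorem shows that the exponential decay of the harmonic chain continues until the conductance has fallen below any prescribed power of $\ep$. The conductance stays below that power at all greater lengths. Only the first $d=O(\ln(1/\ep))$ masses enter the proof, apart from the bounds $m_\pm$. A disordered layer of logarithmic thickness next to one reservoir therefore insulates the chain, even if the rest of it is ordered.

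For any fixed $a$, the measured conductivity $NG_N$ is smaller than every power of $\ep$, uniformly for $\ln^2(1/\ep)\le N\le\ep^{-a}$. The power laws of Refs.~\cite{DL,FIL} thus cannot persist as $\ep\to0$ at any such length. More generally, suppose that Fourier's law sets in at a length $N_*(\ep)$, in the weak sense that $G_N\ge\kappa(\ep)/2N$ for $N\ge N_*$. Then, for every $n$ and small $\ep$,
\[
\kappa(\ep)\le C_n\,\ep^n\max\{N_*(\ep),\ln^2(1/\ep)\}.
\]
So it is impossible for $\kappa$ to be bounded below by a power of $\ep$ while $N_*$ is bounded above by a power of $1/\ep$. Our constants are not explicit, and there is no conflict with the simulations at the parameter values where they were performed.

Several questions remain open. The bound (\ref{main}) has no factor $1/N$, so it does not show that the conductivity of the infinite chain is finite. It gives no lower bound, and does not decide whether the chain conducts at every $\ep>0$. It holds for almost every sample; we have not proved it for the disorder average, and we have not obtained the specific form $\exp[-B\ln^3(1/\ep)]$ suggested in Refs.~\cite{basko,kumar}. Finally, the result concerns linear response. An extension to a finite temperature difference would require control of the energy in the interior of the chain, which here is supplied by the Gibbs state.

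\begin{thebibliography}{99}
\bibitem{anderson} P. W. Anderson, Phys. Rev. {\bf 109}, 1492 (1958).
\bibitem{MI} H. Matsuda and K. Ishii, Prog. Theor. Phys. Suppl. {\bf 45}, 56 (1970).
\bibitem{DL} A. Dhar and J. L. Lebowitz, Phys. Rev. Lett. {\bf 100}, 134301 (2008).
\bibitem{kumar} M. Kumar, A. Kundu, M. Kulkarni, D. A. Huse and A. Dhar, Phys. Rev. E {\bf 102}, 022130 (2020).
\bibitem{BH} C. Bernardin and F. Huveneers, Probab. Theory Relat. Fields {\bf 157}, 301 (2013).
\bibitem{huveneers} F. Huveneers, Nonlinearity {\bf 26}, 837 (2013).
\bibitem{DH} W. De Roeck and F. Huveneers, Commun. Pure Appl. Math. {\bf 68}, 1532 (2015).
\bibitem{DHP} W. De Roeck, F. Huveneers and O. A. Pro\'sniak, Commun. Math. Phys. {\bf 406} (2025); arXiv:2308.11243, Theorems 2--4.
\bibitem{RBT} L. Rey-Bellet and L. E. Thomas, Ann. Henri Poincar\'e {\bf 3}, 483 (2002).
\bibitem{KDN} A. Kundu, A. Dhar and O. Narayan, J. Stat. Mech. L03001 (2009).
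\bibitem{FIL} S. Flach, M. Ivanchenko and N. Li, arXiv:1101.4530.
\bibitem{OPH} V. Oganesyan, A. Pal and D. A. Huse, Phys. Rev. B {\bf 80}, 115104 (2009).
\bibitem{basko} D. M. Basko, Ann. Phys. (N.Y.) {\bf 326}, 1577 (2011).
\bibitem{DGHP} W. De Roeck, L. Giacomin, F. Huveneers and O. Pro\'sniak, arXiv:2408.04338.
\bibitem{LZ} T. J. Lyons and W. Zheng, Ast\'erisque {\bf 157--158}, 249 (1988).
\bibitem{klopp} F. Klopp, Commun. Math. Phys. {\bf 303}, 233 (2011).
\bibitem{wegner} F. Wegner, Z. Phys. B {\bf 44}, 9 (1981).
\bibitem{minami} N. Minami, Commun. Math. Phys. {\bf 177}, 709 (1996).
\bibitem{BL} P. Bougerol and J. Lacroix, {\it Products of Random Matrices with Applications to Schr\"odinger Operators} (Birkh\"auser, Boston, 1985), Part A, Chaps. II and III.
\bibitem{BrL} H. J. Brascamp and E. H. Lieb, J. Funct. Anal. {\bf 22}, 366 (1976).
\bibitem{brylinski} J.-L. Brylinski, J. Differential Geom. {\bf 28}, 93 (1988).
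\bibitem{EPR} J.-P. Eckmann, C.-A. Pillet and L. Rey-Bellet, Commun. Math. Phys. {\bf 201}, 657 (1999).
\end{thebibliography}

\end{document}
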